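\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{LL}{LL}[section]
\newtheorem{Prop}[LL]{Proposition}
\newtheorem{Cor}[LL]{Corollary}
\newtheorem{Theorem}[LL]{Theorem}
\newtheorem{Lemma}[LL]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[LL]{Example}
\newcommand{\pf}{\medskip\noindent{\sc Proof: }}
\newcommand\Alg{\operatorname{Alg}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Rad{\operatorname{Rad}}
\newcommand\gr{\operatorname{gr}}
\newcommand\id{\operatorname{id}}
\newcommand\G{\Gamma}
\newcommand\ep{\epsilon}
\newcommand\ot{{\otimes}}
\newcommand\sw[1]{{}_{(#1)}}
\newcommand\HM{{}_H\underline{\mathcal M}}
\newcommand\oU{\overline{U}}
\newcommand\oA{\overline{A}}
\numberwithin{equation}{section}

\title{When Pairs of Characters Parameterize Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

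\begin{document}

\begin{abstract}
Radford and Schneider attach a module $L(\rho,\chi)$ over an algebra
$H=U\ot A$ to characters $\rho$ of $U$ and $\chi$ of $A$, and give
sufficient conditions for $(\rho,\chi)\mapsto L(\rho,\chi)$ to be a
parameterization. We give conditions which are necessary and
sufficient. Let $H=(U\ot A)^\sigma$ come from a Hopf pairing of finite
rank over an algebraically closed field of characteristic zero. If the
finite-dimensional irreducible modules of $U$ and $A$ are
one-dimensional, we classify those of $H$ with no further hypothesis.
They are parameterized by pairs of characters exactly when two finite
groups of characters are central. Conversely, under a condition on the
antipode which holds whenever $U$ or $A$ is pointed, no
parameterization is possible unless those modules of $U$ and $A$ are
one-dimensional. Both results fail in positive characteristic.
\end{abstract}

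\maketitle

\section*{Introduction}

This paper determines how far a theorem of Radford and Schneider
extends. Let $H$ be an algebra over a field $k$ with subalgebras $U$
and $A$ such that multiplication $U\ot A\to H$ is bijective. In
\cite{RS} a left $H$-module $L(\rho,\chi)$ is attached to characters
$\rho$ of $U$ and $\chi$ of $A$. Up to isomorphism these modules are
the objects of a category $\HM$. The main theorem
\cite[Theorem 3.3]{RS} gives sufficient conditions for {\em the
correspondence} $(\rho,\chi)\mapsto[L(\rho,\chi)]$ to be a bijection
onto the isomorphism classes of $\HM$. For the twist
$H=(U\ot A)^\sigma$ defined by a pairing $\tau$ of Hopf algebras, for
example a Drinfeld double, two hypotheses are used
\cite[Theorem 4.1]{RS}:
\begin{enumerate}
\item[(I)] the characters of $U$ and of $A$ are determined by their
values on grouplike elements;
\item[(II)] the finite-dimensional irreducible modules of $U$ and of
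$A$ are one-dimensional.
\end{enumerate}
The first makes the correspondence bijective. With the second, the
finite-dimensional $L(\rho,\chi)$ are the finite-dimensional
irreducible $H$-modules.

We remove (I) and describe what happens without it. Suppose that $k$
is algebraically closed of characteristic zero and that $\tau$ has
finite rank, as it does if $U$ or $A$ is finite-dimensional. Let $P$
and $Q$ be the groups of those characters of $U$ and of $A$ which
vanish on the radicals of $\tau$. Assuming only (II), we show that
every $L(\rho,\chi)$ is irreducible and we list all isomorphisms among
these modules. The correspondence is bijective {\em if and only if} $P$
and $Q$ are central in the character groups of $U$ and $A$. These
groups may be non-abelian, which (I) excludes. For a class of pairings
of infinite rank, which includes those defining quantized enveloping
algebras, we obtain the same list for the finite-dimensional
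$L(\rho,\chi)$. For the double of a finite-dimensional pointed Hopf
algebra $A$ we need neither (I) nor (II): the correspondence is
bijective if and only if $G(A)$ is abelian.

We also prove converses. If every irreducible module of the double of a
finite-dimensional Hopf algebra is some $L(\rho,\chi)$, then (I) holds.
For $\tau$ of finite rank, pairs of characters parameterize the
finite-dimensional irreducible $H$-modules {\em if and only if} (II)
holds and $P$, $Q$ are central. The necessity of (II) is proved under a
condition on the square of the antipode, which is automatic if one of
$U$, $A$ is pointed or satisfies (II). We do not know whether this
condition can be dropped. In infinite rank we do not determine the
isomorphisms among the infinite-dimensional $L(\rho,\chi)$.

The earlier parameterizations known to us rest on (I), on a grading, or
on a triangular decomposition. See \cite{Rad03} for doubles of graded
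Hopf algebras, \cite{RS2} for the applications of \cite{RS},
\cite{KR,MN} for certain pointed Hopf algebras and their doubles, and
\cite{BT} for a general highest weight theory. In the semisimple case
the closest results are those of Burciu \cite{Bu} on generalized
doubles and of Etingof and Gelaki \cite{EG} on twisted function
algebras of finite groups. The idea of using double cosets comes from
\cite{EG}. Our result on doubles of pointed Hopf algebras combines a
theorem of Angiono and Garc\'{\i}a Iglesias \cite{AG} with the transfer
of modules along cocycle twists, a method applied to Radford's modules
in \cite{BPW}. The converses use the well known idempotent given by the
regular character; see \cite{LR,Lo}.

The paper has five sections. Section \ref{SecPre} contains two lemmas
on pointed Hopf algebras. In Section \ref{SecAlg} we give an exact
criterion for arbitrary algebras over any field, from which
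\cite[Theorem 3.3]{RS} follows. Section \ref{SecHopf} makes it explicit
for Hopf algebras and Section \ref{SecConv} contains the converses. The
examples of Section \ref{SecEx} show that the hypotheses of pointedness
and on the characteristic cannot be omitted.

All Hopf algebras have bijective antipode $S$. We write
$\G_B=\Alg(B,k)$, and $\Irr(B)$ for the set of isomorphism classes of
finite-dimensional irreducible left $B$-modules. We call $B$ {\em
basic} if these modules are all one-dimensional. {\em Except in Section
\ref{SecAlg} the field $k$ is algebraically closed.} Our general
reference is \cite{Mont}.

\section{Preliminaries}\label{SecPre}

A Hopf algebra $B$ is basic if and only if $B^o$ is pointed.
Subcoalgebras, tensor products and images of pointed coalgebras are
pointed. A surjection of pointed coalgebras is surjective on grouplike
elements, and a bialgebra generated by a pointed subcoalgebra is
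pointed. See \cite[Chapter 5]{Mont}.

We need two further facts about a pointed Hopf algebra $B$. The first
is due to Radford \cite{Rad77}. If $K$ is a sub-Hopf algebra, every
relative Hopf module in ${\mathcal M}^B_K$ is a free $K$-module. The
second is due to Masuoka \cite[Theorem 1.3]{Mas}. The rule
$E\mapsto BE^+$ is a bijection from the right coideal subalgebras $E$
for which $E\cap G(B)$ is a group onto the left ideals which are
coideals. Its inverse sends $I$ to the coinvariants
$\{x\mid \pi(x\sw1)\ot x\sw2=\pi(1)\ot x\}$ of $\pi:B\to B/I$.

\begin{Lemma}\label{Mackey}
Let $K$ and $K'$ be sub-Hopf algebras of a pointed Hopf algebra $B$ and
let $E=K\cap K'$. Then multiplication $\mu:K\ot_EK'\to B$ is one-one.
\end{Lemma}

\pf The coinvariants of $B\to B/BK'^+$ are $K'$, so those of its
restriction to $K$ are $E$. Masuoka's theorem for $K$ now gives
$K\cap BK'^+=KE^+$. Thus
$\mu\ot_{K'}k:K/KE^+\to B/BK'^+$ is one-one.

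With the coaction $x\ot y\mapsto(x\sw1\ot y\sw1)\ot x\sw2y\sw2$, the
domain of $\mu$ is an object of ${\mathcal M}^B_{K'}$ and $\mu$ is a
morphism. Its kernel, image and cokernel are therefore free over $K'$.
Hence $(\Ker\mu)\ot_{K'}k=\Ker(\mu\ot_{K'}k)=0$, and $\Ker\mu=0$. \qed
\medskip

We say that a Hopf algebra $B$ is of {\em Borel type} if:
\begin{enumerate}
\item[(B.1)] $B$ is pointed and $G(B)$ is abelian, and in positive
characteristic $G(B)$ is finite of order non-zero in $k$;
\item[(B.2)] every character of $G(B)$ extends to a character of $B$;
\item[(B.3)] the characters of each sub-Hopf algebra $E$ of $B$ are
determined by their values on $G(E)$.
\end{enumerate}
These conditions are unchanged on passing to $B^{op}$ or $B^{cop}$.

\begin{Lemma}\label{Borel}
\mbox{}
\begin{enumerate}
\item[{\rm a)}] Let $E$ be a finite-dimensional pointed Hopf algebra
with $|\G_E|\neq0$ in $k$. Then the characters of $E$ are determined by
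their values on $G(E)$.
\item[{\rm b)}] Let $B$ be finite-dimensional, with $B$ and $B^*$
pointed and $|G(B)|\,|G(B^*)|\neq0$ in $k$. Then $B$ is of Borel type.
\item[{\rm c)}] Let $k$ have characteristic zero, let $G$ be abelian,
and let $V$ be a Yetter--Drinfeld module over $kG$ with a basis of
vectors $x_i\in V_{g_i}$ on which $G$ acts by characters $\chi_i$. If
$\chi_i(g_i)\ne1$ for all $i$, the bosonized Nichols algebra
$B={\mathfrak B}(V)\#kG$ is of Borel type.
\end{enumerate}
\end{Lemma}

\pf If $\eta\in\G_E$ is trivial on $G(E)$ then $\eta-\ep$ lies in
$\Rad E^*$. Since the order of $\eta$ is non-zero in $k$, we get
$\eta=\ep$. This shows part a).

For part b), let $E\subseteq B$ be a sub-Hopf algebra. Then $\G_E$ is a
quotient of $G(B^*)$, so (B.3) holds by part a). Also by part a), each
of $G(B)$ and $G(B^*)$ embeds in the character group of the other. So
both are abelian and the embeddings are onto.

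In part c) only (B.3) needs proof. Let $G'=G(E)$. As $B$ is coradically
graded, $\gr E$ is a graded sub-Hopf algebra $Y\#kG'$ of $B$, with
$Y\subseteq{\mathfrak B}(V)$. Put $W=Y(1)$. There is a $G$-graded
$G'$-linear projection $\pi:V\to W$. It kills $V_g$ for $g\notin G'$,
so $\pi\ot\pi$ commutes with the braiding. The iterated coproduct
embeds ${\mathfrak B}^n(V)$ in $V^{\otimes n}$ as the image of the
quantum symmetrizer $\Omega_n$, and takes $Y(n)$ into $W^{\otimes n}$.
If $\Omega_n(t)\in W^{\otimes n}$ then
$\Omega_n(t)=\Omega_n(\pi^{\otimes n}t)$. Hence $W$ generates $Y$.

For $g\in G'$ the map $w\mapsto gwg^{-1}-w$ is bijective on $W_g$ and
zero on $kG$. Each $w\in W_g$ is congruent modulo $kG$ to an element of
$E$, so $W_g\subseteq E$, and every character of $E$ kills $W_g$. Since
$G'$ and $W$ generate $E$, condition (B.3) follows. \qed

\section{The Correspondence for Arbitrary Algebras}\label{SecAlg}

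In this section $k$ is any field, and $H$ is an algebra with
subalgebras $U$ and $A$ such that $u\ot a\mapsto ua$ identifies
$U\ot A$ with $H$. We recall the constructions of
\cite[Section 2]{RS}.

For $\chi\in\G_A$ the induced left module $H\ot_Ak$ has underlying
space $U$ and is written $(U_\chi,\cdot_\chi)$. For $\rho\in\G_U$ the
right module $k\ot_UH$ has underlying space $A$ and is written
$(A_\rho,\cdot_\rho)$. Their duals carry the transposed actions. The
form $\Psi(a,u)=(\rho\ot\chi)(au)$ gives $H$-linear maps
$$
\Psi_r:U_\chi\longrightarrow A_\rho^*,\quad 1\mapsto\chi,
\qquad\quad
\Psi_\ell:A_\rho\longrightarrow U_\chi^*,\quad 1\mapsto\rho .
$$
Their kernels are denoted by $I(\rho,\chi)$ and $J(\chi,\rho)$. By
\cite[Proposition 2.6]{RS} we may take $L(\rho,\chi)$ and
$R(\chi,\rho)$ to be their images. Thus $L(\rho,\chi)$ is the submodule
of $A_\rho^*$ generated by $\chi$, and
\begin{equation}\label{perp}
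I(\rho,\chi)=R(\chi,\rho)^\perp,\qquad J(\chi,\rho)=L(\rho,\chi)^\perp .
\end{equation}
Passing to $H^{op}=A^{op}\ot U^{op}$ interchanges $L$ with $R$ and $I$
with $J$. We refer to this as {\em symmetry}.

Let $M$ be a left $H$-module. A {\em weight vector} of weight $\chi$ is
a non-zero $m\in M$ with $am=\chi(a)m$ for all $a\in A$. A {\em weight
form} of weight $\rho$ is a non-zero $\varphi\in M^*$ with
$\varphi(un)=\rho(u)\varphi(n)$ for all $u\in U$, $n\in M$. We call
$\varphi$ {\em faithful} if its kernel contains no non-zero
$H$-submodule. The objects of $\HM$ are the modules with a generating
weight vector and a faithful weight form. In $L(\rho,\chi)$ these are
$\chi$ and evaluation at $1$. We write $[\HM]$ for the set of
isomorphism classes.

\begin{Lemma}\label{Weights}
Let $m$ and $\varphi$ be a weight vector and a faithful weight form of
$M$, of weights $\chi$ and $\rho$. Then $\varphi(m)\neq0$. If $m$
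generates $M$, then $u\mapsto um$ has kernel $I(\rho,\chi)$, and the
map $j:M\to A_\rho^*$ given by $j(n)(a)=\varphi(an)$ is an isomorphism
onto $L(\rho,\chi)$.
\end{Lemma}

\pf We have $\varphi(hm)=(\rho\ot\chi)(h)\varphi(m)$ for $h\in H$, so
$\varphi(m)\ne0$. The maps $i:U_\chi\to M$, $u\mapsto um$, and $j$ are
$H$-linear, and $j\circ i=\varphi(m)\Psi_r$. Now $j$ is one-one because
$\varphi$ is faithful, and $i$ is onto if $m$ generates. \qed
\medskip

The weights of the weight vectors and of the weight forms of
$L(\rho,\chi)$ make up the sets
$$
X(\rho,\chi)=\G_A\cap L(\rho,\chi),\qquad
\Pi(\rho,\chi)=\{\rho'\in\G_U\mid\rho'(I(\rho,\chi))=0\}.
$$

\begin{Theorem}\label{General}
Let $\rho,\rho'\in\G_U$ and $\chi,\chi'\in\G_A$.
\begin{enumerate}
\item[{\rm a)}] $L(\rho,\chi)\simeq L(\rho',\chi')$ if and only if
$I(\rho,\chi)=I(\rho',\chi)$ and the subspaces $L(\rho,\chi)$ and
$L(\rho,\chi')$ of $A^*$ are equal.
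\item[{\rm b)}] If $L(\rho,\chi)$ is irreducible, this holds if and
only if $\rho'\in\Pi(\rho,\chi)$ and $\chi'\in X(\rho,\chi)$.
\item[{\rm c)}] The correspondence $\G_U\times\G_A\to[\HM]$ and its
analog for right modules are both bijective if and only if $I(\rho,\chi)$
is a one-one function of $\rho$ for each $\chi$, and $J(\chi,\rho)$ is
a one-one function of $\chi$ for each $\rho$.
\end{enumerate}
\end{Theorem}

\pf Let $M=L(\rho,\chi)$. By Lemma \ref{Weights},
$M\simeq L(\rho',\chi')$ if and only if $M$ has a generating weight
vector of weight $\chi'$ and a faithful weight form of weight $\rho'$.
This gives part b). If $M$ has both, apply the lemma to the weights
$(\rho',\chi)$ and $(\rho,\chi')$ to get the equalities of part a).
Conversely these equalities provide such a form and such a vector.

Both correspondences are onto by Lemma \ref{Weights} and symmetry. Thus
part c) follows from part a), its symmetric version, and \eqref{perp}.
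\qed
\medskip

The hypothesis of \cite[Theorem 3.3]{RS} provides a subalgebra $U'$
which separates the characters of $U$ and satisfies
$a\cdot_\chi u'=\chi(a)u'$ for $u'\in U'$, together with a symmetric
subalgebra $A'$. Then $u'-\rho(u')1\in I(\rho,\chi)$, so $I(\rho,\chi)$
determines $\rho$ on $U'$ and hence on $U$. The same holds for $J$.
That theorem is therefore a case of part c).

The next lemma will be used for the converses. Put
$$
C_\chi=\{c\in U\mid a\cdot_\chi c=\chi(a)c\ \mbox{ for all }a\in A\}.
$$

\begin{Lemma}\label{Nil}
The set $C_\chi$ is a subalgebra of $U$. Suppose that $H$ is
finite-dimensional and that every irreducible left $H$-module has a
weight form. Then every $c\in C_\chi$ which is killed by all characters
of $U$ is nilpotent.
\end{Lemma}

\pf The $H$-endomorphisms of $U_\chi$ are the right multiplications by
the elements of $C_\chi$, so $C_\chi$ is a subalgebra. Let $f$ map
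$U_\chi$ onto an irreducible module, and let $\varphi$ be a weight form
on the latter, say of weight $\rho$. It is faithful. Now $f(c)$ is zero
or a weight vector, and $\varphi(f(c))=\rho(c)\varphi(f(1))=0$. So
$f(c)=0$ by Lemma \ref{Weights}. Therefore right multiplication by $c$
maps $U_\chi$ into its radical and is nilpotent. \qed

\section{The Main Results When $U$ and $A$ are Hopf Algebras}\label{SecHopf}

From now on $U$ and $A$ are Hopf algebras and $\tau:U\ot A\to k$
satisfies $\tau(1,a)=\ep(a)$, $\tau(u,1)=\ep(u)$,
$$
\tau(u,aa')=\tau(u\sw2,a)\tau(u\sw1,a'),\qquad
\tau(uu',a)=\tau(u,a\sw1)\tau(u',a\sw2).
$$
Its convolution inverse is
$\tau^{-1}(u,a)=\tau(S(u),a)=\tau(u,S^{-1}(a))$. In the Hopf algebra
$H=(U\ot A)^\sigma$ we have
\begin{equation}\label{cross}
au=\tau(u\sw1,a\sw1)\,u\sw2a\sw2\,\tau^{-1}(u\sw3,a\sw3).
\end{equation}
For $A$ finite-dimensional, $U=A^{*\,cop}$ and $\tau$ the evaluation,
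$H$ is the double $D(A)$. The same form $\tau$ pairs $A^{op}$ with
$U^{op}$ and defines $H^{op}$, so symmetry is available in this
setting.

Write $\overline u=\tau(u,-)$ and $\overline a=\tau(-,a)$. These
elements form sub-Hopf algebras $\oU\subseteq A^o$ and
$\oA\subseteq U^o$, which are quotients of $U^{cop}$ and $A^{op}$. We
regard
$$
P=\Alg(\oU,k)\subseteq\G_U\qquad\mbox{and}\qquad
Q=\Alg(\oA,k)\subseteq\G_A
$$
as subgroups. Note that $G(\oA)\subseteq P$ and $G(\oU)\subseteq Q$. If
$\tau$ has finite rank, these are equalities, and $\oU$ and $\oA$ are
dual to each other up to $op$ and $cop$. By \eqref{cross} the action of
$U$ on $A_\rho^*$ is
\begin{equation}\label{action}
u\cdot f=\rho(u\sw2)\,\overline{u\sw1}\,f\,\overline{S(u\sw3)} .
\end{equation}
Since $\Psi_r(u)=u\cdot\chi$, it follows that
$L(\rho,\chi)\subseteq\oU\chi\oU$.

\begin{Lemma}\label{Necessary}
Suppose that $\tau$ has finite rank and that the correspondence is
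one-one. Then $P$ is central in $\G_U$ and $Q$ is central in $\G_A$.
\end{Lemma}

\pf Let $q\in Q=G(\oU)$. By \eqref{action} we have
$q\chi q^{-1}\in L(\ep,\chi)$, and likewise
$\chi\in L(\ep,q\chi q^{-1})$. So the two modules are equal. By
symmetry $R(\ep,p\rho p^{-1})=R(\ep,\rho)$ for $p\in P$. Then
$L(p\rho p^{-1},\ep)\simeq L(\rho,\ep)$ by \eqref{perp}. \qed
\medskip

The group $P\times P$ acts on $\G_U$ by
$(p,p')\cdot\rho=p\rho p'^{-1}$, and $Q\times Q$ acts on $\G_A$ in the
same way. For $\chi\in\G_A$ and $\rho\in\G_U$ define subgroups
\begin{align*}
T_\chi&=\{(p,p')\in P\times P\mid p(g)=p'(h)
\mbox{ if }g,h\in G(\oU),\ g\chi=\chi h\},\\
T_\rho&=\{(q,q')\in Q\times Q\mid q(g)=q'(h)
\mbox{ if }g,h\in G(\oA),\ g\rho=\rho h\}.
\end{align*}

\begin{Lemma}\label{Coset}
Suppose that $\oU$ is of Borel type. Then, for all $\rho$ and $\chi$:
\begin{enumerate}
\item[{\rm a)}] Every non-zero $A$-submodule of $L(\rho,\chi)$ contains
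an element of $X(\rho,\chi)$.
\item[{\rm b)}] $T_\chi\cdot\rho\subseteq\Pi(\rho,\chi)$, and if this
orbit is finite then $|X(\rho,\chi)|\le|T_\chi\cdot\rho|$.
\end{enumerate}
\end{Lemma}

\pf Let $G=G(\oU)$. The coalgebra $\oU\chi\oU$ is an image of
$\oU\ot\oU$. So it is pointed and its set of grouplike elements is
$G\chi G$. The $A$-submodules of $A^o$ are its right coideals. Part a)
follows, and also $X(\rho,\chi)\subseteq G\chi G$.

Let $t=(p,p')\in T_\chi$. The sub-Hopf algebras $K=\oU$ and
$K'=\chi\oU\chi^{-1}$ lie in the pointed Hopf algebra generated by
$\oU$ and $\chi^{\pm1}$. The characters $p$ of $K$ and
$y\mapsto p'(\chi^{-1}y\chi)$ of $K'$ agree on the grouplike elements
of $E=K\cap K'$, by the definition of $T_\chi$. By (B.3) they agree on
$E$. Hence Lemma \ref{Mackey} shows that
$$
f_t(x\chi y)=p(x)p'(y)\qquad(x,y\in\oU)
$$
is a well-defined linear form on $\oU\chi\oU$. By \eqref{action},
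\begin{equation}\label{ft}
f_t\circ\Psi_r=p\rho p'^{-1}=t\cdot\rho .
\end{equation}
Thus $t\cdot\rho$ kills $I(\rho,\chi)$.

The map $(g,h)\mapsto g\chi h$ identifies $G\chi G$ with the abelian
group $(G\times G)/Z$, where $Z=\{(g,h)\mid g\chi h=\chi\}$. By (B.2)
the restrictions of the $f_t$ to $G\chi G$ are all the characters of
this group. By (B.1) they separate its elements. By Dedekind's lemma no
non-zero linear combination of elements of $G\chi G$ is killed by every
$f_t$. So the restrictions of the $f_t$ to $L(\rho,\chi)$ separate the
points of the span of $X(\rho,\chi)$. By \eqref{ft} there are only
$|T_\chi\cdot\rho|$ distinct restrictions. This proves part b). \qed
\medskip

We come to the classification.

\begin{Theorem}\label{Main}
Suppose that $\oU$ and $\oA$ are of Borel type.
\begin{enumerate}
\item[{\rm a)}] If $L(\rho,\chi)$ is finite-dimensional then it is
irreducible, and $L(\rho',\chi')\simeq L(\rho,\chi)$ if and only if
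$$
\rho'\in T_\chi\cdot\rho\qquad\mbox{and}\qquad\chi'\in T_\rho\cdot\chi .
$$
These two orbits are finite and have the same size.
\item[{\rm b)}] If $P$ is central in $\G_U$ and $Q$ is central in
$\G_A$, then every $L(\rho,\chi)$ is irreducible, and the
finite-dimensional ones are pairwise non-isomorphic.
\end{enumerate}
\end{Theorem}

\pf Let $L(\rho,\chi)$ be finite-dimensional. Then $X=X(\rho,\chi)$ and
$\Pi=\Pi(\rho,\chi)$ are finite, since distinct characters are linearly
independent. By \eqref{perp} and finite-dimensionality,
$\Pi=\G_U\cap R(\chi,\rho)$ and $X$ is the set of characters which kill
$J(\chi,\rho)$. So symmetry interchanges $X$ and $\Pi$. Lemma
\ref{Coset} and its symmetric version give
$T_\chi\cdot\rho\subseteq\Pi$, $T_\rho\cdot\chi\subseteq X$ and
$$
|X|\le|T_\chi\cdot\rho|\le|\Pi|\le|T_\rho\cdot\chi|\le|X| .
$$
Therefore $\Pi=T_\chi\cdot\rho$ and $X=T_\rho\cdot\chi$, and these sets
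have the same size.

A non-zero submodule $M$ of $L(\rho,\chi)$ contains some $\chi'\in X$
by Lemma \ref{Coset}. Hence it contains $L(\rho,\chi')$. Applying what
we have just shown to $(\rho,\chi')$ gives
$X(\rho,\chi')=T_\rho\cdot\chi'=T_\rho\cdot\chi$. Thus $\chi\in M$ and
$M=L(\rho,\chi)$. Part a) now follows from part b) of Theorem
\ref{General}.

Suppose that $P$ and $Q$ are central. Then $\chi$ commutes with
$G(\oU)$, so $T_\chi$ is the diagonal of $P\times P$ by (B.3), and
$T_\chi\cdot\rho=\{\rho\}$. By Lemma \ref{Coset} we have
$X(\rho,\chi)=\{\chi\}$, and every non-zero submodule of $L(\rho,\chi)$
contains the generator $\chi$. The last assertion follows from part a).
\qed
\medskip

Part c) of Lemma \ref{Borel} gives pairings of infinite rank to which
the theorem applies. In finite rank the result takes the following
form. Its hypothesis on $|P|\,|Q|$ is empty in characteristic zero.

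\begin{Cor}\label{Finite}
Suppose that $\tau$ has finite rank, that $|P|\,|Q|\ne0$ in $k$, and
that $\oU$ and $\oA$ are pointed. The last condition holds if $U$ and
$A$ are both pointed or both basic. Then:
\begin{enumerate}
\item[{\rm a)}] Every $L(\rho,\chi)$ is finite-dimensional and
irreducible. The fiber of the correspondence through $(\rho,\chi)$ is
$(T_\chi\cdot\rho)\times(T_\rho\cdot\chi)$.
\item[{\rm b)}] The correspondence $\G_U\times\G_A\to[\HM]$ is
bijective if and only if $P$ is central in $\G_U$ and $Q$ is central in
$\G_A$.
\item[{\rm c)}] If $U$ and $A$ are basic then $[\HM]=\Irr(H)$.
\end{enumerate}
\end{Cor}

\pf The Hopf algebras $\oU$ and $\oA$ are quotients of $U^{cop}$ and
$A^{op}$ and are contained in $A^o$ and $U^o$. So they are pointed in
the two cases named. They are of Borel type by Lemma \ref{Borel}, and
$\oU\chi\oU$ is finite-dimensional. Parts a) and b) follow from Theorem
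\ref{Main} and Lemma \ref{Necessary}. If $U$ and $A$ are basic, every
finite-dimensional irreducible $H$-module has a weight vector and a
weight form, and so belongs to $\HM$. \qed
\medskip

For doubles one pointed factor is enough. We use two published results.
In characteristic zero, a finite-dimensional pointed Hopf algebra $A$
with $G(A)$ abelian has a two-cocycle twist isomorphic to $\gr A$
\cite{AG}. If $B$ is a two-cocycle twist of $A$, there is an
isomorphism between the categories of left $D(A)$-modules and left
$D(B)$-modules which changes neither the morphisms nor the action of
the algebra $A^*=B^*$. See \cite[Theorem 2.7]{MO} and
\cite[Section 3]{BPW}.

\begin{Theorem}\label{PointedDouble}
Let $A$ be a finite-dimensional pointed Hopf algebra in characteristic
zero and let $H=D(A)$. The correspondence $\G_U\times\G_A\to[\HM]$ is
bijective if and only if $G(A)$ is abelian.
\end{Theorem}

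\pf Here $P=\G_U$ is $G(A)$ with the opposite product, so necessity is
Lemma \ref{Necessary}. Suppose that $G(A)$ is abelian and that
$M=L(\rho,\chi)\simeq L(\rho',\chi')$. Let $B\simeq\gr A$ be a twist of
$A$. Then $B$ is pointed and basic, and $G(B)$ and $\G_B$ are abelian.

Regarded as a $D(B)$-module, $M$ has the same submodules and the same
weight forms as before. So it has faithful weight forms of weights
$\rho$ and $\rho'$. As $B$ is basic, $M$ has a weight vector for $B$,
say of weight $\beta$. By Lemma \ref{Weights} the submodule it
generates is isomorphic to both of the $D(B)$-modules $L(\rho,\beta)$
and $L(\rho',\beta)$. Corollary \ref{Finite} for $D(B)$ gives
$\rho=\rho'$.

We return to $D(A)$. For $g\in G(A)$, equation \eqref{cross} gives
$\Psi(g,u)=\chi(g)(\overline g\rho\overline g^{-1})(u)=\chi(g)\rho(u)$.
Hence $g-\chi(g)1\in J(\chi,\rho)$. Since $\chi'\in L(\rho,\chi)$, it
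follows that $\chi'(g)=\chi(g)$. So $\chi'=\chi$ by part a) of Lemma
\ref{Borel}. \qed

\section{When Every Irreducible Module Comes From a Pair of Characters}\label{SecConv}

{\em In this section $k$ has characteristic zero.} For a
finite-dimensional Hopf algebra $B$ let ${\mathcal R}(B)\subseteq B^*$
be the subalgebra spanned by the trace functions of the
finite-dimensional $B$-modules. It contains the group algebra $k\G_B$.

\begin{Lemma}\label{Trace}
Let $\phi:{\mathcal R}(B)\to k^n$ be an algebra map whose kernel
consists of nilpotent elements. Then $|\G_B|\le n$, and if equality
holds then $B$ is basic.
\end{Lemma}

\pf Since $k\G_B$ is semisimple, $\phi$ is one-one on it. So
$|\G_B|\le n$. Suppose that equality holds, so that $\phi(k\G_B)=k^n$.

Let $e$ be the trace function of the regular module divided by
$\dim B$, and let $\Lambda=|\G_B|^{-1}\sum_{\eta\in\G_B}\eta$. For
every module $V$ the modules $V\ot B$ and $B\ot V$ are free. Hence
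$e^2=e$ and $\Lambda e=e\Lambda=e$. Choose $y\in k\G_B$ with
$\phi(y)=\phi(e)$. Then $\phi(e)=\phi(\Lambda y)$ is a scalar multiple
of $\phi(\Lambda)$. Both are non-zero idempotents, so they are equal.
Thus $\Lambda-e$ is an idempotent in $\Ker\phi$, and $e=\Lambda$.

The trace functions of the irreducible modules are linearly
independent, and each occurs in $e$ with a positive rational
coefficient. Therefore all of them lie in $\G_B$. \qed

\begin{Cor}\label{Count}
Let $B$ be a finite-dimensional pointed Hopf algebra. Then
$|\G_B|\le|G(B)|$, with equality if and only if $B$ is basic.
\end{Cor}

\pf Restriction $B^*\to k^{G(B)}$ is an algebra map with kernel
$\Rad B^*$, so Lemma \ref{Trace} applies. If $B$ is basic, the
inequality holds for $B^*$ as well. \qed
\medskip

For $\beta\in\G_B$ let
$\kappa_\beta(b)=\beta^{-1}(b\sw1)b\sw2\beta(b\sw3)$. This is a Hopf
algebra automorphism which commutes with conjugation by grouplike
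elements. We say that $B$ is {\em pivotal modulo its radical} if there
are $\beta\in\G_B$ and $g\in G(B)$ with
\begin{equation}\label{piv}
S^2\kappa_\beta(b)-gbg^{-1}\in\Rad B\qquad\mbox{for all }b\in B .
\end{equation}
The property passes to $B^{op}$ and $B^{cop}$. It holds with
$\beta=\ep$ and $g=1$ if $\Rad B$ is a Hopf ideal, since semisimple
Hopf algebras are involutory \cite{LR}. In particular it holds if $B$
is basic or semisimple. It also holds if $D(B)$ is a ribbon Hopf
algebra \cite{KaR}.

\begin{Prop}\label{Double}
Let $A$ be finite-dimensional and let $H=D(A)$. Suppose that every
irreducible $H$-module is some $L(\rho,\chi)$. Then:
\begin{enumerate}
\item[{\rm a)}] $G(U)$ and $G(A)$ are abelian groups which $\tau$ puts
in perfect duality. In particular {\rm(I)} holds.
\item[{\rm b)}] If $U$ or $A$ is pivotal modulo its radical, then $U$
and $A$ are basic.
\end{enumerate}
\end{Prop}

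\pf We identify $\G_A$ with $G(U)$ and $\G_U$ with $G(A)$ as sets.
Irreducible right modules are duals of irreducible left modules, so the
hypothesis is symmetric. For $c\in U=A^*$, equation \eqref{cross} gives
\begin{equation}\label{coadj}
(a\cdot_\chi c)(x)=\chi(a\sw2)\,c\big(S^{-1}(a\sw3)\,x\,a\sw1\big)
\qquad(a,x\in A).
\end{equation}
It follows that $kG(U)\subseteq C_\ep$. By Lemma \ref{Nil} the
evaluation map $kG(U)\to k^{G(A)}$ is one-one, so $|G(U)|\le|G(A)|$. By
symmetry equality holds, and the evaluation map is an isomorphism. This
proves part a).

For part b) we may assume by symmetry that $A$ satisfies \eqref{piv}.
Put $\theta=S^2\kappa_\beta$. Let $\xi\in{\mathcal R}(A)$ and define
$c(x)=\xi(xg)$. Since $\xi$ is a trace function which kills $\Rad A$,
$$
c(yx)=\xi(xgy)=c(x\theta(y))\qquad(x,y\in A).
$$
Now $\theta S^{-1}=S\kappa_\beta$, so
$$
\beta(a\sw2)\,a\sw1\theta(S^{-1}(a\sw3))
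=\beta(a\sw2)\beta^{-1}(a\sw3)\,a\sw1S(a\sw4)\,\beta(a\sw5)=\beta(a)1 .
$$
These two equations and \eqref{coadj} show that $c\in C_\beta$.

The rule $\xi\mapsto c$ is the restriction of an algebra automorphism
of $A^*$. By Lemma \ref{Nil}, following it by evaluation on $G(A)$
gives an algebra map ${\mathcal R}(A)\to k^{G(A)}$ whose kernel
consists of nilpotent elements. By part a) we have $|\G_A|=|G(A)|$, so
$A$ is basic by Lemma \ref{Trace}. Then $U$ is pointed and
$|\G_U|=|G(U)|$. So $U$ is basic by Corollary \ref{Count}. \qed

\begin{Theorem}\label{Converse}
Suppose that $\tau$ has finite rank and that $\oU$ or $\oA$ is pivotal
modulo its radical. The latter condition holds if one of $U$, $A$ is
pointed or basic. Then:
\begin{enumerate}
\item[{\rm a)}] Every finite-dimensional irreducible $H$-module is some
$L(\rho,\chi)$ if and only if $U$ and $A$ are basic.
\item[{\rm b)}] The rule $(\rho,\chi)\mapsto[L(\rho,\chi)]$ is a
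bijection $\G_U\times\G_A\to\Irr(H)$ if and only if $U$ and $A$ are
basic, $P$ is central in $\G_U$, and $Q$ is central in $\G_A$.
\end{enumerate}
\end{Theorem}

\pf If $A$ is basic then $\oA$ is basic, and if $A$ is pointed then
$\oU$ is basic. The same holds with $U$ and $A$ interchanged. This
justifies the second sentence. By Corollary \ref{Finite} it remains to
prove ``only if'' in part a).

Dividing $U$ and $A$ by the radicals of $\tau$ maps $H$ onto the double
of $\oA^{op}$. The irreducible modules of this double have weight
vectors and weight forms, since those of $H$ do. By Proposition
\ref{Double}, $\oU$ and $\oA$ are basic. Being dual to each other, they
are pointed. So each $\oU\chi\oU$ is a pointed coalgebra, and the
composition factors of each $L(\rho,\chi)$ as an $A$-module are
one-dimensional.

Let $V$ be a finite-dimensional irreducible $A$-module. Embed it in the
$H$-module $A_\ep^*$ by means of matrix coefficients. By
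\eqref{action}, $HV=UV$ lies in $\oU V\oU$ and so is
finite-dimensional. Its composition factors are modules $L(\rho,\chi)$
by assumption. Hence $\dim V=1$. Thus $A$ is basic, and by symmetry so
is $U$. \qed
\medskip

The theorem and Corollary \ref{Count} give a numerical criterion, to be
compared with Theorem \ref{PointedDouble}.

\begin{Cor}
Let $A$ be a finite-dimensional pointed Hopf algebra. Pairs of
characters parameterize $\Irr(D(A))$ by way of $L(\rho,\chi)$ if and
only if $|G(A^*)|=|G(A)|$.
\end{Cor}

\pf Here $U$ is basic. By Corollary \ref{Count} the equality holds if
and only if $A$ is basic. In that case $\G_U$ and $\G_A$ are abelian by
Lemma \ref{Borel}. \qed

\section{Examples}\label{SecEx}

Our first example illustrates Corollary \ref{Finite} where (I) fails.

\begin{Ex}
Let $k$ have characteristic zero. Let $B$ be a finite-dimensional
pointed Hopf algebra which contains Sweedler's four-dimensional Hopf
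algebra $E$, with grouplike element $z\neq1$. Take $U=B^*$, $A=E^{op}$
and $\tau(u,a)=u(a)$. Then $U$ and $A$ are basic, $\G_U=G(B)$,
$P=\{1,z\}$, and $Q=\G_A$ has order two. Each $T_\chi$ is the diagonal.
The group $T_\rho$ is the diagonal if $\rho$ commutes with $z$ and is
$Q\times Q$ otherwise. So if the centralizer of $z$ in $G(B)$ has order
$c$, then
$$
|\Irr(H)|=2c+\tfrac12(|G(B)|-c).
$$
If $G(B)$ is the symmetric group on three letters, twelve pairs give
six modules. If it is the quaternion group, sixteen pairs give sixteen
modules.
\end{Ex}

The next two examples show that the necessary condition of Lemma
\ref{Necessary} is not sufficient in general. In Corollary \ref{Finite}
neither the hypothesis on $|P|\,|Q|$ nor pointedness can be omitted.

\begin{Ex}
Let $k$ have odd characteristic $n$ and let $U=k^C$, where
$C={\mathbb Z}/n$. Let $A$ be the dual of the Hopf algebra obtained
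from $U$ by adjoining a grouplike element $\chi$ with $\chi^2=1$ and
$\chi u\chi^{-1}=S(u)$. Let $\tau$ be evaluation. Then $U$ and $A$ are
basic, $P=\G_U=C$ and $Q=1$. By \eqref{action},
$\Psi_r(u)=\rho(u\sw2)u\sw1u\sw3\chi$, and the coefficient of $\chi$ is
the function $c\mapsto u(2c+\rho)$. So $I(\rho,\chi)=0$ for every
$\rho$, and the $n$ modules $L(\rho,\chi)$ are all isomorphic.
\end{Ex}

\begin{Ex}
Let $k$ have characteristic zero and let $\zeta$ be a primitive cube
root of unity. Let $N=({\mathbb Z}/3)^2$ and
$F=N\rtimes\langle w\rangle$, where the involution $w$ interchanges the
coordinates. Let $A$ be $kF$ with its coproduct conjugated by the twist
${\mathcal J}\in kN\ot kN$ which is the function
$\zeta^{\alpha_1\beta_2}$ on $\widehat N\times\widehat N$. Let
$H=D(A)$.

A grouplike element of $A$ lies in $kN$ or in $kNw$. If $yw$ were
grouplike with $y\in kN$, then $(y\ot y)\Delta(y)^{-1}$ would be the
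function $\zeta^{\alpha_1\beta_2-\alpha_2\beta_1}$, which is not
symmetric. So $G(A)=N$. Thus $\G_U$ and $\G_A=\widehat F$ are abelian.

The algebra $H$ is semisimple and $S^2=\id$. A weight occurs with
multiplicity at most one in a module with a faithful weight form, by
Lemma \ref{Weights}. So the objects of $\HM$ are irreducible, and
likewise for right modules. Let $\Lambda\in A$ be the normalized
integral and $g\in N$. By \eqref{coadj}, $R(\ep,g)\subseteq A$ contains
$S^{-1}(\Lambda\sw2)g\Lambda\sw1$. This is the central element which
has the same trace as $g$ on every $A$-module. It is non-zero and is
the same for $g$ and $wgw$. Hence $R(\ep,g)=R(\ep,wgw)$, and
$L(g,\ep)\simeq L(wgw,\ep)$.
\end{Ex}

Finally, Theorem \ref{Converse} is false in characteristic two. The
example comes from the classical fact that in characteristic zero each
irreducible representation of $SL_3$ has a vector fixed by $SL_2$.

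\begin{Prop}
Let $k$ have characteristic two. There is a pointed Hopf algebra $A$ of
dimension $2^8$ which is not basic, and for which
$(\rho,\chi)\mapsto[L(\rho,\chi)]$ is a bijection onto $\Irr(D(A))$.
\end{Prop}

\pf Let ${\mathfrak g}=\mathfrak{sl}_3$, let ${\mathfrak p}$ be its
upper triangular subalgebra, and let
${\mathfrak q}\simeq\mathfrak{sl}_2$ be the annihilator of the vector
$v=e_1+e_3$ and the covector $f=e_1^*$. Then
${\mathfrak g}={\mathfrak p}\oplus{\mathfrak q}$. So the restricted
enveloping algebras $u({\mathfrak p})$ and $u({\mathfrak q})$ form a
matched pair. Let $A=u({\mathfrak p})^*\#u({\mathfrak q})$ be the
associated bismash product \cite{Tak}. By construction
$K=u({\mathfrak p})^*$ is a commutative normal sub-Hopf algebra with
quotient $u({\mathfrak q})$. The action
$x\mapsto S^{-1}(a\sw2)xa\sw1$ of $A$ on $K$ is the transpose of the
action of $u({\mathfrak q})$ on
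$u({\mathfrak g})/u({\mathfrak g}){\mathfrak q}=u({\mathfrak p})$.
Dually, $K'=u({\mathfrak q})^*$ is a commutative normal sub-Hopf
algebra of $U=A^{*\,cop}$ with quotient $u({\mathfrak p})$.

As $K$ and $K'$ are local, $A$ and $U$ have the same irreducible
modules as $u({\mathfrak q})$ and $u({\mathfrak p})$. So $U$ is basic
with four characters, and $A$ is pointed. Also $A$ has one character,
and it has the two-dimensional irreducible module $\Ker f$.

Let $M$ be an irreducible module over $H=D(A)$. The algebras $K$ and
$K'$ commute by \eqref{cross}, so the space $M_0$ of vectors fixed by
both is non-zero. For $m\in M_0$, $u\in U$ and $a\in K$,
$$
aum=\tau(u\sw1,a\sw1)\tau^{-1}(u\sw3,a\sw2)\,u\sw2m=\ep(a)um,
$$
because each of the three factors depends only on the image of
$u\sw{i}$ in the cocommutative quotient $u({\mathfrak p})$. Also $K'$
fixes $um$ by normality. So $M_0$ is $U$-stable. In the same way it is
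$A$-stable, and $M_0=M$.

Thus $M$ is a module over the quotient $H'$ of $H$ by the Hopf ideal
generated by $K^+$ and $K'^+$. Now $H'$ is the product of the images of
$u({\mathfrak p})$ and $u({\mathfrak q})$. It is generated by primitive
elements and has dimension at most $2^8$. So $H'=u({\mathfrak g}')$
with $\dim{\mathfrak g}'\le8$. By \eqref{coadj} the $H$-module $U_\ep$
has the quotient $K^*=u({\mathfrak p})$, on which ${\mathfrak p}$ and
${\mathfrak q}$ act as they do on
$u({\mathfrak g})/u({\mathfrak g}){\mathfrak q}$. This
${\mathfrak g}$-module maps onto $k^3$, so it is faithful. Therefore
${\mathfrak g}'={\mathfrak g}$.

There are four irreducible restricted ${\mathfrak g}$-modules, namely
$k$, $k^3$, $(k^3)^*$ and ${\mathfrak g}$ \cite[II.3]{Jan}. They
contain the ${\mathfrak q}$-fixed vectors $1$, $v$, $f$ and
$v\ot f-\id$. They have weight forms because $U$ is basic. So each is
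some $L(\rho,\chi)$, and there are exactly four pairs $(\rho,\chi)$.
\qed

\end{document}
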